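\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The Composition Rule on Graphs]{A Short Proof of the Composition Rule for Scattering Matrices on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostrykin and Schrader proved that the scattering matrix of a graph glued from two subgraphs is, at every positive energy, the generalized star product of the scattering matrices of the subgraphs. They also determined the multiplicities of the positive eigenvalues of the glued graph. We show that their whole theorem follows by substitution from the mere existence of the three scattering matrices, of which we include a short proof. The deduction does not use unitarity and makes no distinction between regular and exceptional energies. Unitarity and associativity of the star product of arbitrary unitary matrices are obtained as corollaries.
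\end{abstract}

\maketitle

\section{Introduction}

When two scatterers on the line are placed one after the other, their scattering matrices combine by a non-linear rule, the star product of Redheffer \cite{Redheffer}. Kostrykin and Schrader extended this rule to Laplace operators on metric graphs joined along any number $p$ of lines \cite{KS99}, and proved it for all positive energies in \cite[Theorem 4.1]{KS01}. For a recent application see \cite{CKG}.

The star product contains the inverse of a $p\times p$ matrix which describes a round trip along the connecting lines. Where this inverse exists, the rule is obtained by eliminating the amplitudes on these lines (see e.g.\ \cite{Ragoucy,CR}). The difficulty lies at the exceptional energies, where the matrix is singular and the gluing creates new eigenfunctions. In \cite{KS01} these energies are treated separately, by means of singular value estimates, a study of four kernels and their orthogonal complements, and the Fredholm alternative.

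Two other approaches cover the exceptional energies. Harmer \cite{Harmer} uses a reduction theorem for Lagrange planes, first to construct the scattering matrix and then again to perform the gluing. He also allows potentials and characterizes the embedded eigenvalues. The second approach, the shortest known to us, rests on a feedback lemma: if some outputs of a unitary matrix are fed back into its inputs, then the resulting equations are solvable and define a unitary matrix. Versions of this lemma are due to Band, Berkolaiko and Smilansky \cite[Theorem 2.1]{BBS}, Bartha \cite{Bartha} and Salcedo \cite[Theorem 1]{Salcedo}, who applies it to the gluing of graphs; see also \cite{BJY,FS}. Here unitarity serves to show that the inhomogeneous term lies in the range of the singular matrix and that its kernel does not affect the output. To reach the theorem of \cite{KS01} one must then still reduce a singular $2p\times 2p$ system to the blocks of the star product and count the eigenfunctions.

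The point of the present article is that the singular matrix need not be analyzed at all. The composition rule is a statement about the scattering matrix of the glued graph, so it presupposes that this graph has scattering solutions. Cutting such a solution in two solves the matching equations. Conversely, every solution of the matching equations comes from a scattering solution, so all of them give the same output. We may therefore compute the output with \emph{any} generalized inverse, and this is the composition rule. With no incoming wave the same correspondence gives the multiplicities, by the rank--nullity theorem.

One orthogonality argument remains, in the proof that scattering matrices exist. This fact is needed even to state the theorem, and we prove it in full, so that no result is assumed from the works above. That proof is the standard one behind the feedback lemma (cf.\ \cite{KS99,BBS,BJY}). The correspondence between solutions on the glued graph and matching pairs of solutions is also known, see \cite{KS01} and \cite[Section 4.2]{Harmer}. Our contribution is the observation that these two facts already give the entire theorem. Its closest algebraic relatives are the quotient formula for Schur complements \cite{CH} and the ``vanishing'' property of the kernel-image trace of Malherbe, Scott and Selinger \cite{MSS}, both of which compare elimination in two stages with elimination in one.

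Section \ref{sec2} constructs the scattering matrix and Section \ref{sec3} defines the star product. The theorem is stated and proved in Section \ref{sec4}. Section \ref{sec5}, which is not needed for the proof, contains consequences for matrices and two examples.

\section{Waves on a Graph and the Scattering Matrix}\label{sec2}

Let $\Gamma$ be a finite graph with a set $\cE$ of $n\geq 0$ external lines $[0,\infty)$ and a set $\cI$ of $m\geq 0$ internal lines $[0,\ell_j]$. The values and the inward derivatives of a function $\psi=(\psi_\cE,\psi_\cI)$ at the ends of the lines form two vectors in $\C^{n+2m}$,
\begin{equation*}
\underline{\psi}=\big(\psi_\cE(0),\,\psi_\cI(0),\,\psi_\cI(\ell)\big),\qquad
\underline{\psi}'=\big(\psi'_\cE(0),\,\psi'_\cI(0),\,-\psi'_\cI(\ell)\big).
\end{equation*}
All vectors are understood as columns. The self-adjoint Laplacian $\Delta(\Gamma)$ acts as $d^2/dx^2$ on the functions which belong to $W^{2,2}$ on each line and satisfy
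\begin{equation}\label{bc}
A\underline{\psi}+B\underline{\psi}'=0.
\end{equation}
Here $A$ and $B$ are square matrices such that $AB^\ast$ is Hermitian and $(A,B)$ has rank $n+2m$.

Fix an energy $\lambda=k^2$ with $k>0$. By a \emph{wave} on $\Gamma$ we mean a function, not necessarily square integrable, which solves $-\psi''=\lambda\psi$ on each line and satisfies \eqref{bc}. On the external lines it has the form
\begin{equation*}
\psi_\cE(x)=u\,e^{-ikx}+v\,e^{ikx},\qquad u,v\in\C^n.
\end{equation*}
We call $u$ its incoming and $v$ its outgoing amplitude. The following result goes back to \cite{KS99}.

\begin{theorem}\label{thm:S}
There is a unitary $n\times n$ matrix $S(\lambda)$ such that
\begin{itemize}
\item[(i)] every $u\in\C^n$ is the incoming amplitude of some wave,
\item[(ii)] every wave satisfies $v=S(\lambda)u$.
\end{itemize}
\end{theorem}

\begin{proof}
Define $z$ and $w$ by $\underline{\psi}=z+w$ and $\underline{\psi}'=ik(w-z)$. For either sign, $(A\pm ikB)(A\pm ikB)^\ast$ equals the invertible matrix $AA^\ast+k^2BB^\ast$. Hence $Q=-(A+ikB)^{-1}(A-ikB)$ is unitary, and \eqref{bc} reads $w=Qz$.

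Write $\psi_\cI(x)=\alpha e^{ikx}+\beta e^{-ikx}$ and $D=\diag(e^{ik\ell_j})$. Then $z=(u,\beta,D\alpha)$ and $w=(v,\alpha,D^{-1}\beta)$. For given $u$, the pairs $(z,w)$ of this form are exactly those with
\begin{equation*}
z=(u,0,0)+Tw,\qquad T=\begin{pmatrix}0&0&0\\0&0&D\\0&D&0\end{pmatrix}.
\end{equation*}
Thus (i) asserts that $(u,0,0)\in\Ran(\1-TQ)=\Ker(\1-Q^\ast T^\ast)^\perp$. This is true because $h=Q^\ast T^\ast h$ implies $\|h\|=\|T^\ast h\|$, which forces the first block of $h$ to vanish.

For every wave $\|w\|=\|z\|$, and therefore $\|v\|=\|u\|$. Since the waves form a vector space, $v$ is a linear and isometric function of $u$. This proves (ii).
\end{proof}

Properties (i) and (ii) determine $S(\lambda)$. Its $j$-th column is the outgoing amplitude produced by a unit wave entering through the $j$-th line, so it is the scattering matrix of \cite{KS99,KS01}. A wave is square integrable iff $u=v=0$. By (ii), therefore,
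\begin{equation}\label{N}
\cN(\Gamma):=\Ker(-\Delta(\Gamma)-\lambda)=\{\text{waves on $\Gamma$ with $u=0$}\},
\end{equation}
and the elements of this space vanish on the external lines.

\section{The Star Product with Generalized Inverses}\label{sec3}

A \emph{generalized inverse} of a matrix $X$ is any matrix $K$ with $XKX=X$ (see e.g.\ \cite{RM}). In other words, $f=Ky$ solves $Xf=y$ whenever this equation has a solution. Such a $K$ always exists, and $K=X^{-1}$ if $X$ is invertible.

Let $U$ and $W$ be square matrices of sizes $n_1$ and $n_2$, and let $1\leq p\leq\min\{n_1,n_2\}$. Divide each into four blocks so that $U_{22}$ and $W_{11}$ are $p\times p$ matrices. Empty blocks are allowed. Put
\begin{equation*}
X_1=\1-U_{22}W_{11},\qquad X_2=\1-W_{11}U_{22}.
\end{equation*}

\begin{definition}
Given generalized inverses $K_1$ of $X_1$ and $K_2$ of $X_2$, the generalized star product of $U$ and $W$ is
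\begin{equation}\label{star}
U*_pW=\begin{pmatrix}
U_{11}+U_{12}K_2W_{11}U_{21} & U_{12}K_2W_{12}\\
W_{21}K_1U_{21} & W_{22}+W_{21}K_1U_{22}W_{12}
\end{pmatrix}.
\end{equation}
\end{definition}

In \cite{KS01} the matrix $K_l$ is obtained by inverting $X_l$ on the orthogonal complement of its kernel. This is the Moore--Penrose inverse, which is one of the admissible choices. We prove the composition rule for every choice, so we need not know beforehand that \eqref{star} is independent of it.

\section{Proof of the Composition Rule}\label{sec4}

Let $\Gamma_1$ and $\Gamma_2$ be graphs as in Section \ref{sec2}, with $n_1$ and $n_2$ external lines and scattering matrices $S_1(\lambda)$ and $S_2(\lambda)$. Let $1\leq p\leq\min\{n_1,n_2\}$ and $a_1,\dots,a_p>0$. Pair the last $p$ external lines of $\Gamma_1$, in order, with the first $p$ external lines of $\Gamma_2$. Replace the $j$-th pair by an interval $[0,a_j]$, whose ends $0$ and $a_j$ take the places of the ends of the half-lines of $\Gamma_1$ and $\Gamma_2$ respectively. Denote the resulting graph by $\Gamma$ and the set of the $p$ new lines by $\cI_{12}$.

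On $\Gamma$ we impose the boundary conditions of $\Gamma_1$ together with those of $\Gamma_2$. Up to a reordering of the ends, $A$ and $B$ are then direct sums, so Section \ref{sec2} applies. Let $S(\lambda)$ be the scattering matrix of $\Gamma$, with the remaining external lines of $\Gamma_1$ listed first. Put
\begin{equation*}
E=\diag(e^{ika_1},\dots,e^{ika_p}),\qquad V(\underline{a})=E\oplus\1_{n_2-p},
\end{equation*}
and, with the block notation of Section \ref{sec3},
\begin{equation*}
d(\lambda)=\dim\Ker\big(E\,S_1(\lambda)_{22}\,E\,S_2(\lambda)_{11}-\1\big).
\end{equation*}
Following \cite{KS01}, we write $\Xi(\Gamma_1,\Gamma_2)$ for the set of $\lambda>0$ with $d(\lambda)>0$. We write $\Upsilon(\Gamma,\cI_{12})$ for the set of eigenvalues of $-\Delta(\Gamma)$ having an eigenfunction which does not vanish identically on $\cI_{12}$.

\begin{theorem}[Kostrykin and Schrader]\label{thm:main}
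For every $\lambda>0$, and for every choice of the generalized inverses in \eqref{star},
\begin{equation}\label{compos}
S(\lambda)=S_1(\lambda)*_p V(\underline{a})S_2(\lambda)V(\underline{a}).
\end{equation}
The multiplicities of $\lambda$ as an eigenvalue on the three graphs satisfy
\begin{equation}\label{mult}
\dim\cN(\Gamma)=\dim\cN(\Gamma_1)+\dim\cN(\Gamma_2)+d(\lambda).
\end{equation}
Moreover $\Xi(\Gamma_1,\Gamma_2)=\Upsilon(\Gamma,\cI_{12})\cap\R_+$. In particular, the last term of \eqref{mult} vanishes if $\lambda\notin\Upsilon(\Gamma,\cI_{12})$.
\end{theorem}

\begin{proof}
Put $U=S_1(\lambda)$ and $W=V(\underline{a})S_2(\lambda)V(\underline{a})$. Throughout, (i) and (ii) refer to Theorem \ref{thm:S}.

\smallskip
1. \emph{Cutting.} Let $\psi$ solve $-\psi''=\lambda\psi$ on each line of $\Gamma$. Split its external amplitudes as $u=(u_1,u_2)$ and $v=(v_1,v_2)$ according to the two subgraphs. On $\cI_{12}$ write $\psi(x)=fe^{ikx}+ge^{-ikx}$ with $f,g\in\C^p$. Define $\psi_l$ on $\Gamma_l$ by keeping $\psi$ on the lines shared with $\Gamma$, and by continuing $\psi(x)$, respectively $\psi(a_j-x)$, to the $p$ removed half-lines:
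\begin{equation}\label{cut}
\psi_1(x)=g\,e^{-ikx}+f\,e^{ikx},\qquad
\psi_2(x)=Ef\,e^{-ikx}+E^{-1}g\,e^{ikx}.
\end{equation}
This changes no value and no inward derivative at any end of a line. Hence $\psi$ is a wave iff $\psi_1$ and $\psi_2$ are waves. In that case (ii) for $\Gamma_1$ and $\Gamma_2$ gives
\begin{equation}\label{match}
\begin{pmatrix}v_1\\ f\end{pmatrix}=U\begin{pmatrix}u_1\\ g\end{pmatrix},\qquad
\begin{pmatrix}g\\ v_2\end{pmatrix}=W\begin{pmatrix}f\\ u_2\end{pmatrix}.
\end{equation}

Conversely, let $(u,v,f,g)$ solve \eqref{match}. By (i) there are waves on $\Gamma_1$ and $\Gamma_2$ with incoming amplitudes $(u_1,g)$ and $(Ef,u_2)$. By (ii) their outgoing amplitudes are $(v_1,f)$ and $(E^{-1}g,v_2)$. So they have the form \eqref{cut} and come from a wave on $\Gamma$.

The solutions of \eqref{match} are thus exactly the amplitudes of the waves on $\Gamma$. Now (i) and (ii) for $\Gamma$ say that
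\begin{equation}\label{key}
\text{\eqref{match} is solvable for every $u$, and every solution has $v=S(\lambda)u$.}
\end{equation}

\smallskip
2. \emph{The scattering matrix.} Fix $u$. Three of the four block equations in \eqref{match} express $g$, $v_1$ and $v_2$ through $f$. On substituting $g=W_{11}f+W_{12}u_2$, the remaining one becomes
\begin{equation}\label{f}
X_1f=U_{21}u_1+U_{22}W_{12}u_2.
\end{equation}
By \eqref{key} this equation is solvable, so $K_1$ applied to its right side is a solution. Evaluating $v_2=W_{21}f+W_{22}u_2$ on this solution and using \eqref{key} again, we get
\begin{equation*}
(S(\lambda)u)_2=W_{21}K_1(U_{21}u_1+U_{22}W_{12}u_2)+W_{22}u_2.
\end{equation*}
If instead we express everything through $g$, then \eqref{match} reduces to $X_2g=W_{11}U_{21}u_1+W_{12}u_2$ with $v_1=U_{11}u_1+U_{12}g$. The same reasoning gives
\begin{equation*}
(S(\lambda)u)_1=U_{11}u_1+U_{12}K_2(W_{11}U_{21}u_1+W_{12}u_2).
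\end{equation*}
(By \eqref{key} it does not matter whether the two solutions used are the same.) These are the two block rows of \eqref{star}, which proves \eqref{compos}.

\smallskip
3. \emph{The eigenvalues.} Consider the linear map $\psi\mapsto f$ on $\cN(\Gamma)$, which by \eqref{N} is the space of waves with $u=0$. By Step 1 and \eqref{f} its range is $\Ker X_1$. This space has dimension $d(\lambda)$, because
\begin{equation*}
EX_1E^{-1}=\1-E\,S_1(\lambda)_{22}\,E\,S_2(\lambda)_{11}.
\end{equation*}
Since $g=W_{11}f$, the kernel of the map consists of those $\psi\in\cN(\Gamma)$ which vanish on $\cI_{12}$. Cutting identifies this kernel with $\cN(\Gamma_1)\oplus\cN(\Gamma_2)$, the inverse being extension by zero to $\cI_{12}$. The rank--nullity theorem gives \eqref{mult}. Finally, $\lambda\in\Upsilon(\Gamma,\cI_{12})$ iff the map is non-zero, that is, iff $d(\lambda)>0$.
\end{proof}

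The proof includes the case $p=n_1=n_2$, in which $\Gamma$ is compact and only the statements on eigenvalues have content.

\section{Special Case of Single-Vertex Graphs: Arbitrary Matrices}\label{sec5}

In this section $\lambda=1$ and $a_j=2\pi$ for all $j$, so that $V(\underline{a})=\1$. For an $n\times n$ matrix $U$ let $\Gamma_U$ be the graph with one vertex, $n$ external lines, no internal lines, and
\begin{equation*}
A=\1-U,\qquad B=-i(\1+U).
\end{equation*}
Since $A+iB=2\cdot\1$ and $A-iB=-2U$, the matrix $(A,B)$ has rank $n$ and \eqref{bc} reads $v=Uu$. If $U$ is unitary, then $AB^\ast=i(U^\ast-U)$ is Hermitian. So every unitary matrix is a scattering matrix, as is known from \cite[Theorem 1]{KS00}. We thereby recover the unitarity theorem of \cite[Appendix A]{KS01}, together with associativity.

\begin{corollary}
For unitary $U$ and $W$ the matrix $U*_pW$ is unitary and does not depend on the choice of $K_1$ and $K_2$. If $Z$ is unitary of size at least $q\geq1$ and $W$ has size at least $p+q$, then
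\begin{equation*}
(U*_pW)*_qZ=U*_p(W*_qZ).
\end{equation*}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $U*_pW$ is the scattering matrix of the graph glued from $\Gamma_U$ and $\Gamma_W$. Likewise both triple products equal the scattering matrix of one and the same graph, glued from $\Gamma_U$, $\Gamma_W$ and $\Gamma_Z$.
\end{proof}

In \cite{KS01} the product is also twisted by a unitary $p\times p$ matrix $R$. The twisted product equals $U*_p\big((R^\ast\oplus\1)W(R\oplus\1)\big)$, so it is unitary as well.

The proof of Theorem \ref{thm:main} used only (i) and (ii). The theorem therefore holds for any linear boundary conditions, self-adjoint or not, at every positive energy where the three graphs have these two properties. The following example shows that the decomposition $\C^p=\Ker X_l\oplus\Ran X_l$, used in \cite{KS01} and in a similar form in \cite{Salcedo}, is not implicit in our argument.

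\begin{example}
Let $n_1=3$, $p=n_2=2$, $W=\1$ and
\begin{equation*}
U=\begin{pmatrix}0&0&1\\1&1&1\\0&0&1\end{pmatrix},\qquad\text{so that}\qquad
X_1=X_2=\begin{pmatrix}0&-1\\0&0\end{pmatrix}.
\end{equation*}
Here $\Ker X_l=\Ran X_l$. The system \eqref{match} reads $g=f$ and $v=f_2=-u$, with $f_1$ free. By Step 1 the graph glued from $\Gamma_U$ and $\Gamma_W$ satisfies (i) and (ii) with $S(1)=-1$, so the theorem applies. Indeed, $U*_2W$ is the lower left entry of $K_2$, and this entry is $-1$ for every generalized inverse.
\end{example}

Finally, the exceptional case cannot be obtained from the regular one by continuity of the star product. Discontinuities of the following kind were pointed out in \cite[Example 1]{Salcedo} and \cite{FS}.

\begin{example}
Let $n_1=n_2=2$, $p=1$ and $U=\1$, and let $W_\theta$ be the rotation through the angle $\theta$. For $0<\theta<2\pi$ formula \eqref{star} gives
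\begin{equation*}
U*_1W_\theta=\diag\Big(1,\ \cos\theta-\frac{\sin^2\theta}{1-\cos\theta}\Big)=\diag(1,-1),
\end{equation*}
whereas $U*_1W_0=\1$. Thus the continuity in each argument stated in Section 3 of the preprint version of \cite{KS01} can fail where $X_1$ is singular. That statement is not used in the proof of the composition rule, either there or here.
\end{example}

\end{document}
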